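# Global weak solutions of the full Kazhikhov–Smagulov model with large density and viscosity contrasts, and with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak solutions, for large data, of the inhomogeneous incompressible Navier–Stokes equations with mass diffusion, keeping all nonlinear terms. Our condition on the coefficients is explicit, is independent of the domain, and involves no derivative of the viscosity. For constant viscosity it is the condition θ(M−m)<2μ that Kazhikhov and Smagulov found for the truncated model, and the initial density may vanish. For general continuous viscosities it allows large contrasts of density and viscosity. We also cover nonlinear diffusion laws, including the zero Mach number gas, and show that our thresholds are optimal among first-order energy estimates.

## 1. Introduction and results

Let $d\in\{2,3\}$. Let $\Omega\subset\mathbb R^d$ be a bounded connected open set with $C^3$ boundary and outer normal $\nu$, or let $\Omega=\mathbb T^d=\mathbb R^d/\mathbb Z^d$. We study

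$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho V)=0,\qquad V=v-\kappa(\rho)\nabla\log\rho,\qquad \operatorname{div}v=0,\\
\partial_t(\rho v)+\operatorname{div}(\rho V\otimes V)-\operatorname{div}(2\mu(\rho)DV)+\nabla p=\rho f,\\
v=0,\quad \partial_\nu\rho=0\ \text{ on }\partial\Omega,\qquad (\rho,\rho v)|_{t=0}=(\eta,\eta u).
\end{gathered}\tag{1.1}
$$

Here $Dv$ and $Av$ denote the symmetric and antisymmetric parts of $\nabla v$, and $m\le\eta\le M$. For Fick's law $\kappa\equiv\theta$, expanding $V$ gives the full Kazhikhov–Smagulov system of Kacedan and Soga [8]. Other choices of $\kappa$ give the zero Mach number system for a heat-conducting gas.

### 1.1. Previous results

The best large-data results known to us are the following.

* Kazhikhov and Smagulov [9] (see also [1]) treated $\kappa\equiv\theta$ and constant $\mu$ under the condition
$$\theta(M-m)<2\mu,\tag{1.2}$$
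after deleting the terms of order $\theta^2$. With these terms kept, global solutions were obtained for small $\theta/\mu$ in [13] ($d=2$) and [6] ($d=3$).

* Bresch, Essoufi and Sy [4] treated the special relation $2\mu'=\kappa$. See also Liao [10], and Sy [15] for vanishing density.

* Lions [11, §8.8] treated nearly constant densities for $d=2$. Bresch, Giovangigli and Zatorska [5] worked on $\mathbb T^3$ with $m>0$ and increasing $\mu\in C^1$. They assumed that $\kappa$ is proportional to $\mu'$, or satisfies an inequality recalled in Section 2. This includes nearly constant densities for $d=3$.

* In bounded three-dimensional domains, Kacedan and Soga [8] treated $\kappa\equiv\theta$, $m>0$ and $\mu\in C^1$ under the condition
$$\min\mu-\frac\theta2(M-m)>\tilde C_\Omega^2\,\frac{M^2}{m}\,\big(\max|\mu'|+\theta\big),\tag{1.3}$$
where $\tilde C_\Omega\ge3$ depends on the domain. (They write $\max\mu'$, but their proof uses it as a bound for $|\mu'|$.) This condition forces $\max\mu/\min\mu<37/36$.

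Results of a different kind, for data that are small in some norm, are in [2, 7, 17].

### 1.2. The existence theorem

Let $0\le m<M$ and $J=[m,M]\setminus\{0\}$. Let $\mu\in C([m,M])$ and $\kappa\in C^1([m,M])$ be positive. Put

$$\Phi(s)=\int_m^s\kappa,\qquad \sigma=2\mu-\Phi,$$

and let $\varphi$ be a primitive of $\kappa(s)/s$ on $J$. Our hypotheses are:

**(C1)** $\sigma>0$ on $[m,M]$.

**(C2)** $\Psi$ is a primitive of $\kappa$ such that $0<(1-\frac1d)\Psi(s)<s\kappa(s)$ for $s\in J$.

**(C3)** $PQ<1$, where, with suprema over $a\neq b$ in $[m,M]$,

$$P=\sup\frac{|\sqrt{\sigma(a)}-\sqrt{\sigma(b)}|}{\sqrt{\Psi(a)}+\sqrt{\Psi(b)}},\qquad Q=\sup\frac{|\sqrt{\Psi(a)}-\sqrt{\Psi(b)}|}{\sqrt{\sigma(a)}+\sqrt{\sigma(b)}}.$$

For Fick's law, $\Psi(s)=\theta s$ always satisfies (C2).

Let $\mathcal V$ be the space of smooth, compactly supported, divergence-free fields on $\Omega$, and let $H^1_{0,\rm div}$ be its closure in $H^1$. Let $H^2_N=\{r\in H^2:\partial_\nu r=0\}$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $L^pY$ for $L^p(0,T;Y)$. Where $\rho>0$, define pointwise

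$$
\begin{gathered}
G=\nabla^2\varphi(\rho)=\varphi'(\rho)\nabla^2\rho+\varphi''(\rho)\nabla\rho\otimes\nabla\rho,\\
\mathbb S(\rho,v)=2\mu(\rho)Dv-2\big(\mu(\rho)-\mu(m)\big)G-\rho V\otimes V .
\end{gathered}
$$

The gradient $2\mu(m)\operatorname{div}G$ has been absorbed into the pressure.

**Definition.** A pair $(\rho,v)$ is a *global weak solution* if $m\le\rho\le M$, $\rho>0$ a.e., and the following hold for every $T>0$.

1. $\sqrt\rho\in L^\infty H^1\cap L^2H^2_N$, $\ \sqrt\rho\,G\in L^2L^2$, $\ v\in L^2H^1_{0,\rm div}$ and $\sqrt\rho\,v\in L^\infty L^2$.
2. $\rho\in C([0,T];L^2)$, $\rho(0)=\eta$, and, in the sense of distributions,
$$\partial_t\rho+v\cdot\nabla\rho=\Delta\Phi(\rho).\tag{1.4}$$
3. For all divergence-free $\phi\in C_c^\infty([0,T)\times\Omega)$,
$$\int_0^T\!\!\int_\Omega\big(-\rho v\cdot\partial_t\phi+\mathbb S(\rho,v):D\phi-\rho f\cdot\phi\big)=\int_\Omega\eta u\cdot\phi(0).\tag{1.5}$$

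If $m=0$, then (C2) forces $\Psi(0)=0$, and (C3) gives $|\mu(s)-\mu(0)|\le C\sqrt s$. So $\mathbb S$ is integrable in all cases.

If $m>0$, $\kappa\equiv\theta$ and $\mu\in C^1$, such a pair is a weak $[0,T]$-solution in the sense of [8] for every $T$. This follows from
$$-\int\mu(\rho)G:D\phi=\theta\int\frac{\mu'(\rho)}\rho\nabla\rho\otimes\nabla\rho:D\phi .$$

**Theorem 1.** *Assume (C1)–(C3). Let $m\le\eta\le M$, with $\sqrt\eta\in H^1$ and mean value $\bar\eta>0$. Let $\sqrt\eta\,u\in L^2$ and $f\in L^2_{\rm loc}([0,\infty);L^2)$. Then (1.1) has a global weak solution.*

*Put $\mathcal E=\|\sqrt\rho\,v\|^2+\|\nabla\sqrt\rho\|^2$ and $\mathcal E_0=\|\sqrt\eta\,u\|^2+\|\nabla\sqrt\eta\|^2$. Then*

$$\mathcal E(t)\le Ce^{-\omega t}\mathcal E_0+C\int_0^te^{-\omega(t-s)}\|f(s)\|^2ds\quad\text{for a.e. }t>0,\tag{1.6}$$

$$\int_\Omega\log\frac M{\rho(t)}\le C\Big(1+\frac1t\Big)\quad\text{for all }t>0.\tag{1.7}$$

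*The constants depend only on $\Omega$, $m$, $M$, $\bar\eta$ and the coefficients. In a bounded domain $\omega>0$, and on the torus $\omega=-1$.*

Thus any initial vacuum has measure zero at all positive times. In a bounded domain, $\mathcal E$ is bounded uniformly in time if $\sup_t\int_t^{t+1}\|f\|^2<\infty$. If $f=0$ there, then $(\rho,\sqrt\rho\,v)\to(\bar\eta,0)$ exponentially in $H^1\times L^2$.

**Corollary 2 (Fick's law).** *Let $\kappa\equiv\theta$, so that $\sigma(s)=2\mu(s)-\theta(s-m)$. Theorem 1 applies in each of the following cases.*

*(a) $m\ge0$, the viscosity is either affine or concave and nonincreasing, and*
$$\theta(M-m)<2\mu(M).\tag{1.8}$$

*(b) $m>0$, the viscosity is any continuous function with $\sigma>0$, and $R=\max\sigma/\min\sigma$ satisfies*
$$\big(\sqrt R-1\big)\left(\sqrt{1+\frac{d-1}{d}\,\frac{M-m}{m}}-1\right)<4.\tag{1.9}$$

Part (a) is new even for constant viscosity: (1.2) suffices for the full model, with any density ratio and with vacuum.

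In part (b), $R\to\max\mu/\min\mu$ as $\theta\to0$. For $d=3$, (1.9) allows
$$(M/m,\,R)=(1.27,\,2200),\quad(2,\,200),\quad(12,\,9),\quad(1000,\,4/3).$$
The first pair exceeds the contrasts between water and glycerol at room temperature. By comparison, (1.3) forces the left side of (1.9) to be below $1/54$.

**Corollary 3 (zero Mach number gas).** *Let $m>0$, $\mu(s)=\mu_0s^{-\alpha}$ with $\alpha\ge0$, and $\kappa(s)=\mu(s)/(\mathrm{Pr}\,s)$, where $\mathrm{Pr}>0$ is the Prandtl number. Put $\ell(r)=(r^\alpha-1)/\alpha$, or $\ell(r)=\log r$ if $\alpha=0$. Theorem 1 applies if*
$$\ell(M/m)<\min\Big\{2\,\mathrm{Pr},\ \frac d{d-1}\Big\}.$$

Here $M/m$ is the temperature ratio. For constant viscosity and heat conductivity and $\mathrm{Pr}=0.71$, any ratio up to $4.1$ is allowed.

### 1.3. Optimality

Let $\Omega=\mathbb T^d$, $m>0$ and $f=0$. For a positive weight $k\in C^1([m,M])$, put
$$E_k=\frac12\int\big(\rho|v|^2+k(\rho)|\nabla\rho|^2\big).$$
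The estimates of [5], of [8] and of this paper all rest on functionals of this form. Along smooth solutions $\frac{d}{dt}E_k=-\mathcal D_k(\rho,v)$, with $\mathcal D_k$ given by (5.1) below. Call $k$ *admissible* if, for some constant $C$,
$$-\mathcal D_k(\rho,v)\le C\big(1+E_k(\rho,v)\big)$$
for all smooth pairs with $m\le\rho\le M$ and $\operatorname{div}v=0$. Section 3 produces an admissible weight under (C1)–(C3).

**Theorem 4.** *(i) If $\min\sigma<0$, no weight is admissible.*

*(ii) There is an absolute constant $C_0$ with the following property. Let $\kappa\equiv\theta$, $\varepsilon=(M-m)/m\le1$, $\sigma_0\ge\theta(M-m)$ and $\varepsilon^2R\ge C_0$. Then there is a smooth increasing viscosity with $\min\sigma=\sigma_0$ and $\max\sigma=R\sigma_0$ for which no weight is admissible.*

By (i), condition (1.8) is the exact threshold for such estimates, apart from the case of equality. The same holds for Corollary 3 when $\mathrm{Pr}\le3/4$. Since (1.9) holds whenever $\varepsilon^2R\le144$, part (ii) shows that for $M\le2m$ it is optimal up to the value of the constant.

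Theorem 4 limits the method and is not a nonexistence result. Existence for completely arbitrary $\mu$ and $\kappa$ remains open.

### 1.4. Method

As in [5], we add the kinetic energy to a multiple of the Bresch–Desjardins functional [3]. The resulting cross term between $Dv$ and $G$ can be shifted by any multiple of $\int Dv:G=0$. Positivity of the dissipation then becomes a triangle inequality with two free parameters, and (C3) makes it solvable. The estimate uses no lower bound on the density. Boundary terms are absorbed using the Boltzmann entropy, so $\Omega$ need not be convex.

## 2. The algebraic condition

Write $\xi=\sqrt\sigma$ and $\zeta=\sqrt\Psi$.

**Lemma 5.** *Assume (C1) and (C2). If (C3) holds, there are $\beta,\gamma>0$ and $\lambda\in(0,1)$ such that*
$$|\sigma+\beta\Psi-\gamma|\le2\lambda\sqrt{\beta\sigma\Psi}\quad\text{on }[m,M].\tag{2.1}$$
*If $m>0$, then conversely (2.1) implies (C3).*

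*Proof.* Choose $B$ with $P<B<1/Q$, and put $\beta=B^2$. The strict inequality $|\sigma+\beta\Psi-\gamma|<2\sqrt{\beta\sigma\Psi}$ is equivalent to
$$|\xi-B\zeta|<\sqrt\gamma<\xi+B\zeta.\tag{2.2}$$

Let $m>0$. By compactness, $P<B<1/Q$ is equivalent to the two inequalities
$$\xi(a)-\xi(b)<B\big(\zeta(a)+\zeta(b)\big),\qquad B\big(\zeta(a)-\zeta(b)\big)<\xi(a)+\xi(b)$$
for all $a,b$. Together they say that $\max|\xi-B\zeta|<\min(\xi+B\zeta)$. This is equivalent to (2.2) holding on $[m,M]$ for some $\gamma$, and compactness then gives $\lambda<1$. All steps are reversible.

Let $m=0$, so that $\zeta(0)=0$. Take $\gamma=\sigma(0)$. For $s>0$,
$$|\xi(s)-\xi(0)|\le P\zeta(s)<B\zeta(s)<\xi(s)+\xi(0),$$
which gives (2.2). Moreover,
$$\frac{|\sigma+\beta\Psi-\gamma|}{2\sqrt{\beta\sigma\Psi}}\le\frac{P(\xi+\xi(0))+B^2\zeta}{2B\xi}\longrightarrow\frac PB<1\quad\text{as }s\to0 .$$
So the supremum of the left side over $(0,M]$ is less than $1$. ∎

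**Lemma 6.** *Assume (C1) and (C2). Then (C3) holds if $\sigma$, as a function of $\Psi$, is either affine or concave and nonincreasing.*

*Proof.* Let $\sigma=a_0+a_1\Psi$. For each pair $a\ne b$, the quotient defining $P$ is $|a_1|$ times the quotient defining $Q$. Hence $PQ$ is the supremum of their product:
$$PQ=\sup\frac{|\xi(a)-\xi(b)|}{\xi(a)+\xi(b)}\cdot\frac{|\zeta(a)-\zeta(b)|}{\zeta(a)+\zeta(b)}\le\frac{\max\xi-\min\xi}{\max\xi+\min\xi}<1.$$

In the concave case, let $\tilde\sigma$ be the affine function of $\Psi$ that agrees with $\sigma$ at $m$ and $M$. Mark the associated quantities with a tilde. Then $0<\tilde\sigma\le\sigma\le\tilde\sigma(m)$, so $Q\le\tilde Q$. For $a<b$,
$$0\le\frac{\xi(a)-\xi(b)}{\zeta(a)+\zeta(b)}\le\frac{\tilde\xi(m)-\tilde\xi(b)}{\zeta(m)+\zeta(b)}\le\tilde P .$$
Thus $PQ\le\tilde P\tilde Q<1$. ∎

*Proof of Corollary 2.* (a) Take $\Psi(s)=\theta s$. The function $\sigma$ is concave, $\sigma(m)=2\mu(m)>0$, and (1.8) says that $\sigma(M)>0$. So (C1) holds, and Lemma 6 gives (C3).

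(b) The function $\Psi(s)=\theta(s+c)$ satisfies (C2) for $0\le c<m/(d-1)$. We have
$$PQ\le\frac{\max\xi-\min\xi}{2\zeta(m)}\cdot\frac{\zeta(M)-\zeta(m)}{2\min\xi}=\frac14\big(\sqrt R-1\big)\Big(\sqrt{\tfrac{M+c}{m+c}}-1\Big).$$
By (1.9), this is less than $1$ for $c$ close to $m/(d-1)$. ∎

*Proof of Corollary 3.* Here $\Phi(s)=\mu(s)\ell(s/m)/\mathrm{Pr}$ and $s\kappa(s)=\mu(s)/\mathrm{Pr}$. So (C1) is equivalent to $\ell(M/m)<2\,\mathrm{Pr}$. Since $\ell(M/m)<d/(d-1)$, the function $\Psi=\Phi+c$ satisfies (C2) for small $c>0$. Finally $\mu=\mu(m)-\alpha\,\mathrm{Pr}\,\Phi$, so $\sigma$ is affine in $\Psi$ and Lemma 6 applies. ∎

**Comparison with [8].** Assume (1.3), and put $L=\max|\mu'|+\theta$. Then $\min\sigma>18LM^2/m$ and $\max\sigma-\min\sigma\le2L(M-m)$. Hence
$$R-1<\frac{m(M-m)}{9M^2}\le\frac1{36}.$$
The same bound holds for $\max\mu/\min\mu-1$. The left side of (1.9) is therefore at most $\frac{R-1}2\cdot\frac{M-m}{3m}<\frac1{54}$.

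**Comparison with [5].** For $\kappa\in C^1$, the hypotheses of both existence theorems of [5] imply ours. The first assumes that $\Psi=2a\mu$ satisfies (C2) for some $a\in(0,1)$. Then $\sigma=2(1-a)\mu+\Psi(m)$ is positive and affine in $\Psi$, so Lemma 6 applies.

The second uses a primitive $\Psi_0$ of $\kappa$. It is the weight of $|Av|^2$ in the entropy dissipation, and we take its positivity as part of the hypothesis. The assumption is that
$$\sigma_1:=2\mu-\Psi_0>0,\qquad h:=\min\big(s\kappa-(1-\tfrac1d)\Psi_0\big)>0,\qquad(\sigma_1-\beta\Psi_0)^2\le2\beta h\sigma_1$$
for some $\beta>0$. Then $\sigma=\sigma_1+\Psi_0(m)>0$, and $\Psi=\Psi_0+h$ satisfies (C2). With $\gamma=\Psi_0(m)+\beta h$,
$$(\sigma+\beta\Psi-\gamma)^2=(\sigma_1+\beta\Psi_0)^2\le4\beta\sigma_1(\Psi_0+h/2)<4\beta\sigma\Psi .$$
Lemma 5 gives (C3).

Finally, the relation $2\mu'=\kappa$ of [4] means that $\sigma$ is constant, so $P=0$. It is covered whenever (C2) can be met, and in particular for Fick's law.

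## 3. A priori estimates

Let $\mathcal X_T=L^2H^2_N\cap H^1(0,T;L^2)$. It is standard that $\mathcal X_T\subset C([0,T];H^1)$, and that $\frac d{dt}\frac12\|\nabla r\|^2=-\int\partial_tr\,\Delta r$ for $r\in\mathcal X_T$. One integration by parts gives
$$\|\nabla r\|_{L^4}^2\le C\|r\|_{L^\infty}\|\nabla^2r\|,\qquad r\in H^2_N.\tag{3.1}$$
Hence a $C^2$ function of a bounded element of $\mathcal X_T$ belongs to $\mathcal X_T$.

Let $X\subset\mathcal V$ be a finite-dimensional subspace. A *Galerkin solution* is a pair $\rho\in\mathcal X_T$, $v\in H^1(0,T;X)$ with the following properties. The density takes values in a compact subset of $J$, has mean $\bar\rho\ge\bar\eta$, and solves (1.4). The velocity satisfies
$$\frac d{dt}\int\rho v\cdot e+\int\mathbb S(\rho,v):De=\int\rho f\cdot e\qquad\text{for all }e\in X.\tag{3.2}$$

**Proposition 7.** *Assume (C1)–(C3). Every Galerkin solution satisfies (1.7) and*
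$$
\begin{aligned}
\mathcal E(t)+\int_0^te^{-\omega(t-s)}&\big(\|\nabla v\|^2+\|\sqrt\rho\,G\|^2+\|\nabla^2\sqrt\rho\|^2\big)ds\\
&\le Ce^{-\omega t}\mathcal E(0)+C\int_0^te^{-\omega(t-s)}\|f\|^2ds .
\end{aligned}\tag{3.3}
$$
*The constants are as in Theorem 1. In particular, they do not depend on $X$ or on $\inf\rho$.*

*Proof.* Coefficients are evaluated at $\rho$. Put $z=\varphi(\rho)$, $q=\nabla z$ and $G^0=G-\frac1d(\Delta z)\mathrm{Id}$. Then
$$V=v-q,\qquad \rho q=\nabla\Phi=\nabla\Psi,\qquad\partial_t\rho=-\operatorname{div}(\rho V),\qquad\partial_tz=\kappa\Delta z-V\cdot q .$$
For a.e. $t$, the fields $q$ and $V$ lie in $H^1\subset L^6$ and are tangent to $\partial\Omega$. This justifies integration by parts in the cubic and quartic expressions below. Since $v(t)\in\mathcal V$,
$$Dv:G=Dv:G^0,\qquad\int Dv:G^0=0,\qquad\|\nabla v\|^2=2\|Dv\|^2.\tag{3.4}$$

*Step 1: kinetic energy.* Let $K=\frac12\int\rho|v|^2$. Testing (3.2) with $v(t)$ gives
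$$K'+\frac12\int\partial_t\rho\,|v|^2-\int\rho V\otimes V:Dv+\int2\mu\,DV:Dv=\int\rho f\cdot v .$$
With summation over repeated indices, the second and third terms add up to
$$
\begin{aligned}
\int\rho(v_i-V_i)V_j\partial_jv_i&=\int\partial_i\Phi\,V_j\partial_jv_i=-\int\Phi\,\partial_iV_j\,\partial_jv_i\\
&=-\int\Phi\,\big(DV:Dv-|Av|^2\big).
\end{aligned}
$$
Since $DV=Dv-G$, we obtain
$$K'+\int\big(\sigma|Dv|^2+\Phi|Av|^2\big)=\int\sigma\,Dv:G^0+\int\rho f\cdot v.\tag{3.5}$$

*Step 2: the Bresch–Desjardins functional.* Let $I=\frac12\int\rho|q|^2=\frac12\|\nabla\psi(\rho)\|^2$, where $\psi'(s)=\kappa(s)/\sqrt s$. Since $\psi(\rho)\in\mathcal X_T$,
$$I'=-\int\sqrt\rho\,\partial_tz\,\operatorname{div}(\sqrt\rho\,q)=-\int\partial_tz\,\operatorname{div}(\rho q)+\frac12\int\partial_t\rho\,|q|^2 .$$
We use the three identities
$$\kappa\operatorname{div}(\rho q)=\rho\kappa\Delta z+\rho|q|^2,\qquad\frac12\int\partial_t\rho\,|q|^2=\int\rho V\cdot Gq,$$
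$$\int(V\cdot q)\operatorname{div}(\rho q)=-\int\rho\,q\cdot(Dv-G)q-\int\rho V\cdot Gq .$$
They give
$$I'=-\int\rho\kappa(\Delta z)^2+\int\nabla\Psi\cdot(Gq-q\Delta z)-\int\rho\,q\cdot(Dv)q .$$
The last term, with its sign, equals $-\int\partial_i\Psi\,\partial_jv_i\,q_j=\int\Psi\,Dv:G^0$.

For the middle term we use the following identity, valid for $w\in H^2$ and $z\in H^2_N$:
$$\int\nabla w\cdot(\nabla^2z\,\nabla z-\Delta z\,\nabla z)=-\int w\big(|\nabla^2z|^2-(\Delta z)^2\big)-\int_{\partial\Omega}w\,\mathrm{II}(\nabla z,\nabla z).$$
Here $\mathrm{II}=\nabla\nu$ is the second fundamental form. For $z\in H^3\cap H^2_N$, this follows from the divergence theorem and tangential differentiation of $\nabla z\cdot\nu=0$. Such $z$ are dense in $H^2_N$ by elliptic regularity, and both sides are continuous on $H^2$.

Taking $w=\Psi(\rho)$, we find
$$I'+\int\Big(\Psi|G^0|^2+\big(\rho\kappa-(1-\tfrac1d)\Psi\big)(\Delta z)^2\Big)=\int\Psi\,Dv:G^0-\int_{\partial\Omega}\Psi\,\mathrm{II}(q,q).\tag{3.6}$$

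*Step 3: coercivity.* Take $\beta,\gamma,\lambda$ from Lemma 5. Add $\beta$ times (3.6) to (3.5), and insert $\gamma\int Dv:G^0=0$. Pointwise, (2.1) gives
$$\sigma|Dv|^2-(\sigma+\beta\Psi-\gamma)\,Dv:G^0+\beta\Psi|G^0|^2\ge(1-\lambda)\big(\sigma|Dv|^2+\beta\Psi|G^0|^2\big).$$

By (C2), both $\Psi(s)$ and $s\kappa(s)-(1-\frac1d)\Psi(s)$ lie between two positive multiples of $s$. For $m=0$ this uses $\Psi(s)/s\to\kappa(0)>0$ as $s\to0$. Also $\Phi\ge0$ and $\sqrt\rho\,q=2\kappa\nabla\sqrt\rho$. So, with $\mathcal N=\|\nabla v\|^2+\|\sqrt\rho\,G\|^2$, there is $\delta>0$ such that
$$(K+\beta I)'+2\delta\mathcal N\le\int\rho f\cdot v+C\int_{\partial\Omega}|\nabla\sqrt\rho|^2.\tag{3.7}$$
On the torus, the same computation shows that $k(s)=\beta\kappa(s)^2/s$ is admissible.

*Step 4: the boundary term.* We use a well-known integration by parts (compare [16]):
$$\int\frac\rho\kappa|q|^4=\int\nabla\rho\cdot q\,|q|^2=-\int\rho\big(|q|^2\Delta z+2q\cdot Gq\big).$$
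By Cauchy–Schwarz, $\int\rho|q|^4\le C\int\rho|G|^2$. Differentiating $\nabla\sqrt\rho=\sqrt\rho\,q/(2\kappa)$ gives $|\nabla^2\sqrt\rho|\le C\sqrt\rho\,(|G|+|q|^2)$. Therefore
$$\|\nabla^2\sqrt\rho\|\le C\|\sqrt\rho\,G\|.\tag{3.8}$$
By the trace inequality $\int_{\partial\Omega}|w|^2\le\epsilon\|\nabla w\|^2+C_\epsilon\|w\|^2$, the last term of (3.7) is at most $\delta\mathcal N+CI$.

To absorb $CI$, let $H=\int\rho\log(\rho/\bar\rho)$. The mean $\bar\rho$ is conserved. By (1.4), Jensen's inequality and Poincaré's inequality,
$$H'=-\int\frac\rho\kappa|q|^2\le-cI,\qquad0\le H\le\frac{\|\rho-\bar\rho\|^2}{\bar\rho}\le CI .$$
For a large constant $N$, the functional $F=K+\beta I+NH$ is therefore comparable to $\mathcal E$ and satisfies
$$F'+\delta(\mathcal N+I)\le\int\rho f\cdot v .$$

In a bounded domain, Poincaré's inequality gives $F\le C(\mathcal N+I)$ and $\int\rho f\cdot v\le\frac\delta4\mathcal N+C\|f\|^2$. On the torus we use $\int\rho f\cdot v\le F+\frac M2\|f\|^2$. In both cases
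$$F'+\omega F+\tfrac\delta2\mathcal N\le C\|f\|^2,$$
with $\omega$ as stated. Together with (3.8), this proves (3.3).

*Step 5: the logarithmic bound.* We follow an idea of Nash [12]. Let $h=\log(M/\rho)\ge0$, with mean $\bar h(t)$. By (1.4),
$$|\Omega|\,\bar h'=-\int\kappa|\nabla h|^2\le-c\|h-\bar h\|^2 .$$
The set $\{\rho\ge\bar\eta/2\}$ has measure at least $|\Omega|\bar\eta/(2M)$, and on it $h\le h_0:=\log(2M/\bar\eta)$. Hence $\bar h'\le-c(\bar h-h_0)_+^2$. It follows that $\bar h(t)\le h_0+1/(ct)$, which is (1.7). ∎

## 4. Proof of Theorem 1

We use the Aubin–Lions–Simon lemma [14]. Let $Y_0\Subset Y\subset Y_1$ be Banach spaces, and consider a family whose time derivatives are bounded in $L^2Y_1$. If the family is bounded in $L^2Y_0$, it is precompact in $L^2Y$. If it is bounded in $L^\infty Y_0$, it is precompact in $C([0,T];Y)$.

### 4.1. The density equation

**Lemma 8.** *Let $m'\in J$, let $\rho_0\in H^1$ with $m'\le\rho_0\le M$, and let $w\in C([0,T];X)$. Then (1.4), with velocity $w$ and initial value $\rho_0$, has a unique solution $\rho[w]\in\mathcal X_T$ with values in $[m',M]$.*

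*Its norms in $\mathcal X_T$ and $L^\infty H^1$ are controlled by upper bounds for $T$, $\|\rho_0\|_{H^1}$ and $\|w\|_{L^\infty}$. If $w_j\to w$ uniformly, then $\rho[w_j]\to\rho[w]$ weakly in $\mathcal X_T$ and strongly in $C([0,T];L^2)\cap L^2H^1$.*

*Proof.* Extend $\kappa$ to a positive $C^1$ function on $\mathbb R$ that is constant near $\pm\infty$, and let $\kappa_*$ be its minimum. For $y=\Phi(\rho)$, the equation reads
$$\partial_ty+w\cdot\nabla y=a(y)\Delta y,\qquad a=\kappa\circ\Phi^{-1}.$$
Project it onto finitely many eigenfunctions of the Neumann Laplacian and test with $-\Delta y$. This gives
$$\frac d{dt}\|\nabla y\|^2+\kappa_*\|\Delta y\|^2\le\kappa_*^{-1}\|w\|_{L^\infty}^2\|\nabla y\|^2 .$$
The projected equation then bounds $\partial_ty$ in $L^2L^2$. So the approximations are bounded in $\mathcal X_T\cap L^\infty H^1$. A subsequence converges weakly in $\mathcal X_T$ and strongly in $L^2H^1$, and its limit $y$ solves the equation.

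Put $\rho=\Phi^{-1}(y)$. Testing (1.4) with $(\rho-M)_+$ and $(m'-\rho)_+$ gives $m'\le\rho\le M$. Then (3.1) gives the bound in $\mathcal X_T$.

The difference $r$ of two solutions has mean zero. Testing its equation with $\chi=(-\Delta_N)^{-1}r$ gives
$$\frac12\frac d{dt}\|\nabla\chi\|^2+\kappa_*\|r\|^2\le\|w\|_{L^\infty}\|r\|\,\|\nabla\chi\|,$$
so $r=0$ by Gronwall's lemma. Continuous dependence follows from the bounds, compactness and uniqueness. ∎

### 4.2. Approximate solutions

Choose a sequence that is dense in $\mathcal V$ for the $C^1$ norm. Let $X_n$ be the span of its first $n$ terms, with the $L^2$ norm. Put
$$m_n=\max\Big\{m,\frac M{n+1}\Big\},\qquad\eta_n=\max\{\eta,m_n\},\qquad u_n=\sqrt{\eta/\eta_n}\,u .$$
Then $\eta_n\to\eta$ uniformly and $\eta_nu_n\to\eta u$ in $L^2$. Also $|\nabla\sqrt{\eta_n}|\le|\nabla\sqrt\eta|$ and $\sqrt{\eta_n}\,u_n=\sqrt\eta\,u$.

Fix $n$ and $\tau\le1$. For $w\in C([0,\tau];X_n)$, let $\rho=\rho[w]$ have initial value $\eta_n$. Define $\mathcal Tw(t)\in X_n$ by
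$$\int\rho(t)\,\mathcal Tw(t)\cdot e=\int\eta_nu_n\cdot e+\int_0^t\!\!\int\big(\rho f\cdot e-\mathbb S(\rho,w):De\big),\qquad e\in X_n .$$

Let $w$ range over the closed ball of radius $(1+\|\eta_nu_n\|)/m_n$. The mass matrix on the left is at least $m_n\mathrm{Id}$, and it is bounded in $H^1(0,\tau)$ by Lemma 8. The inner integral on the right is bounded in $L^2(0,\tau)$, uniformly for $\tau\le1$ and $\|e\|\le1$. So the last term is $O(\sqrt\tau)$. For small $\tau$, the map $\mathcal T$ therefore sends the ball into itself, and its image is bounded in $H^1(0,\tau;X_n)$, hence precompact.

The map is also continuous. If $w_j\to w$, then Lemma 8 and (3.1) give $G_j\rightharpoonup G$ and $V_j\to V$ in $L^2L^2$, while $\mu(\rho_j)\to\mu(\rho)$ boundedly in measure. Thus $\mathcal Tw_j(t)\to\mathcal Tw(t)$ for each $t$, and the convergence is uniform by equicontinuity.

Schauder's theorem gives a Galerkin solution $(\rho_n,v_n)$ on $[0,\tau]$. Its initial velocity is the orthogonal projection of $u_n$ onto $X_n$ in $L^2(\eta_ndx)$, so its initial energy is at most $\mathcal E_0$.

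For fixed $n$, the time $\tau$ depends only on bounds for the $H^1\times L^2$ norm of the data and the $L^2L^2$ norm of $f$. Proposition 7 and $\rho_n\ge m_n$ control these on bounded time intervals. Hence the solution extends to $[0,\infty)$.

### 4.3. Passage to the limit

We take subsequences diagonally over $T\in\mathbb N$. By (3.3) and (3.1):

* $\sqrt{\rho_n}$ and $\rho_n$ are bounded in $L^\infty H^1\cap L^2H^2_N$;
* $\sqrt{\rho_n}\,v_n$ is bounded in $L^\infty L^2$, and $\sqrt{\rho_n}\,G_n$ is bounded in $L^2L^2$;
* $v_n$ is bounded in $L^2H^1_{0,\rm div}$.

On the torus, the last bound also uses $|\bar v_n|\,\|\sqrt{\rho_n}\|\le\|\sqrt{\rho_n}\,v_n\|+\sqrt M\|v_n-\bar v_n\|$, where $\bar v_n$ is the mean. Let $v$ be the weak limit of $v_n$.

*The density.* The derivative $\partial_t\rho_n=-\operatorname{div}(\rho_nV_n)$ is bounded in $L^\infty(H^1)'$. Hence $\rho_n\to\rho$ in $C([0,T];L^2)\cap L^2H^1$ and a.e., and $\rho$ solves (1.4) with $\rho(0)=\eta$. By dominated convergence and interpolation with the $L^2H^2$ bound,
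$$\sqrt{\rho_n}\to\sqrt\rho\quad\text{in }L^2H^1.\tag{4.1}$$
Fatou's lemma gives (1.7). In particular $\rho>0$ a.e.

*The velocity.* We argue as in [11, Chapter 2]. We have $\rho_nv_n\rightharpoonup\rho v$ and $\sqrt{\rho_n}\,v_n\rightharpoonup\sqrt\rho\,v$ in $L^2L^2$. Let $\Pi_j$ be the $L^2$-orthogonal projection onto $X_j$. The stresses $\mathbb S(\rho_n,v_n)$ are bounded in $L^2L^1$. By (3.2), $\Pi_j(\rho_nv_n)$ is bounded in $H^1(0,T;X_j)$ for $n\ge j$, so it converges strongly in $L^2L^2$ to $\Pi_j(\rho v)$.

By Rellich's theorem and density, $\|w-\Pi_jw\|\le\epsilon_j\|w\|_{H^1}$ on $H^1_{0,\rm div}$, with $\epsilon_j\to0$. Consequently
$$\limsup_{n\to\infty}\Big|\int_0^T\!\!\int(\rho_nv_n-\rho v)\cdot v_n\Big|\le C\epsilon_j\quad\text{for every }j .$$
Thus $\iint\rho_n|v_n|^2\to\iint\rho|v|^2$, and $\sqrt{\rho_n}\,v_n\to\sqrt\rho\,v$ strongly in $L^2L^2$. With (4.1), this gives
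$$\sqrt{\rho_n}\,V_n=\sqrt{\rho_n}\,v_n-2\kappa(\rho_n)\nabla\sqrt{\rho_n}\to\sqrt\rho\,V\quad\text{in }L^2L^2 .$$

*The Hessian term.* Let $\Gamma$ be the weak limit of $\sqrt{\rho_n}\,G_n$ in $L^2L^2$. Pass to the weak $L^1$ limit in
$$\rho_n^{3/2}\big(\sqrt{\rho_n}\,G_n\big)=\rho_n\kappa(\rho_n)\nabla^2\rho_n+\big(\rho_n\kappa'(\rho_n)-\kappa(\rho_n)\big)\nabla\rho_n\otimes\nabla\rho_n .$$
We get $\rho^{3/2}\Gamma=\rho^2G$. Since $\rho>0$ a.e., $\Gamma=\sqrt\rho\,G$.

The function $g(s)=(\mu(s)-\mu(m))/\sqrt s$ is bounded and continuous on $J$. So $g(\rho_n)\to g(\rho)$ boundedly a.e., and
$$(\mu(\rho_n)-\mu(m))G_n=g(\rho_n)\sqrt{\rho_n}\,G_n\rightharpoonup(\mu(\rho)-\mu(m))G\quad\text{in }L^2L^2 .$$

*Conclusion.* Altogether, $\mathbb S(\rho_n,v_n)\rightharpoonup\mathbb S(\rho,v)$ in $L^1((0,T)\times\Omega)$. So (3.2) yields (1.5) for $\phi=\chi(t)e(x)$, where $e\in\bigcup_jX_j$, $\chi\in C^1([0,T])$ and $\chi(T)=0$. Finite sums of these approximate every test field in $C^1([0,T]\times\overline\Omega)$, so (1.5) holds in general.

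The energies converge in $L^1(0,T)$, so (1.6) follows from (3.3). ∎

## 5. Proof of Theorem 4

From (3.5) and (1.4),
$$
\begin{aligned}
\mathcal D_k(\rho,v)={}&\int\big(\sigma|Dv|^2+\Phi|Av|^2\big)+\int\big(k\,\nabla\rho\otimes\nabla\rho-\sigma G\big):Dv\\
&+\int\big(k\Delta\rho+\tfrac12k'|\nabla\rho|^2\big)\Delta\Phi(\rho).
\end{aligned}\tag{5.1}
$$
Replacing $(\rho,v)$ by $(\rho(Nx),Nv(Nx))$, with $N\in\mathbb N$, multiplies $\mathcal D_k$ by $N^4$ and $E_k$ by $N^2$. So $k$ is admissible if and only if $\mathcal D_k\ge0$ on all smooth pairs. By mollification, this inequality extends to $\rho\in C^2$. We write the examples for $d=3$; for $d=2$, omit the last component.

### Proof of (i)

Let $\sigma(s_0)<0$. Let $g$ be the $1$-periodic triangle wave with slopes $\pm1$, and put
$$v=(g(x_2),g(x_1),0),\qquad\rho=m+\frac{s_0-m}2\big(1+g'(x_1)g'(x_2)\big).$$
On half of the torus, $\rho=s_0$, $|Dv|^2=2$ and $Av=0$. On the other half, $Dv=0$ and $\Phi(\rho)=0$. So the first integral in (5.1) equals $\sigma(s_0)<0$.

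This integral stays negative if $g$ is slightly mollified, and the pair is then smooth. The other two integrals are respectively linear in $v$ and independent of $v$. Hence $\mathcal D_k(\rho,tv)\to-\infty$ as $t\to\infty$. ∎

### Proof of (ii)

Fix a smooth function $S_0$ on $[0,1]$ with $S_0=0$ on $[0,\frac12]$, $S_0'>0$ on $(\frac12,1]$, and $S_0(1)=1$. Let $R\ge2$ and $S=1+(R-1)S_0$. Write $\rho=m(1+\varepsilon y)$ with $0\le y\le1$, and define
$$2\mu(\rho)=\sigma_0S(y)+\theta(\rho-m).$$
Then $\mu$ is smooth and increasing, and $\sigma=\sigma_0S$.

Suppose that $k$ is admissible. Put $v=\theta w$, and define $b$ by $(M-m)^2k(\rho)=\sigma_0\theta\,b(y)$. We have $\Phi\le\sigma_0$ and $-\int\sigma G:Dv=\int\nabla\sigma(\rho)\otimes\nabla\varphi(\rho):Dv$. Dividing (5.1) by $\sigma_0\theta^2$ therefore gives
$$0\le\int S(y)|\nabla w|^2+\int W(y)\,\nabla y\otimes\nabla y:Dw+\mathcal H(y),$$
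where
$$W(y)=b(y)+\frac{\varepsilon S'(y)}{1+\varepsilon y},\qquad\mathcal H(y)=\int\big(b(y)\Delta y+\tfrac12b'(y)|\nabla y|^2\big)\Delta y .$$
Replacing $w$ by $tw$ for all real $t$, we obtain $\mathcal H\ge0$ and
$$\Big(\int W(y)\,\nabla y\otimes\nabla y:Dw\Big)^2\le4\,\mathcal H(y)\int S(y)|\nabla w|^2.\tag{5.2}$$
All constants below are absolute.

*Step 1: a Harnack inequality for $b$.* Let $g(y)=\sqrt{y(1-y)}$, $p=g\,b^{-1/3}$ and $l=b'/b$. Since $1/p$ is integrable, the equation $y'=p(y)$ has a solution that increases from $0$ to $1$ on a finite interval. Since $p^2\in C^1$, reflection extends it to a periodic $C^2$ function of $x_1$, with $y''=\frac12(p^2)'(y)$.

Rescaling the period to $1$ does not change the sign of $\mathcal H$. Changing variables from $x_1$ to $y$, we get
$$
\begin{aligned}
0&\le\int_0^1\big(b\,p\,p'+\tfrac12b'p^2\big)p'\,dy=\int_0^1g\big(g'-\tfrac13lg\big)\big(g'+\tfrac16lg\big)dy\\
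&\le\int_0^1\big(\tfrac54gg'^2-\tfrac1{36}l^2g^3\big)dy .
\end{aligned}
$$
As $\int_0^1gg'^2<\infty$, this bounds $(\log b)'$ in $L^2(\frac18,\frac78)$. With $b_0=b(\frac12)$, it follows that
$$C^{-1}b_0\le b\le Cb_0\quad\text{on }[\tfrac18,\tfrac78].$$

*Step 2: two test pairs.* Let $a\in\{\frac14,\frac34\}$. On $[a-\frac18,a+\frac18]$ we have $C^{-1}W_a\le W\le CW_a$, where
$$W_{1/4}=b_0,\qquad W_{3/4}=b_0+\varepsilon(R-1).$$
Fix a smooth periodic divergence-free field $w$ with $Dw=\operatorname{diag}(1,-1,0)$ on a small ball. Fix a nonzero smooth cutoff $0\le\chi\le1$ supported in that ball, and put $y=a+\frac18\chi\sin(Lx_1)$.

As $L\to\infty$, $\|\partial_1y\|\to\infty$ while $\|\partial_2y\|$ stays bounded. So for a sufficiently large absolute constant $L$,
$$\int W(y)\,\nabla y\otimes\nabla y:Dw\ge W_a\big(C^{-1}\|\partial_1y\|^2-C\|\partial_2y\|^2\big)\ge W_a .$$
For this $L$, integration by parts gives
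$$\mathcal H(y)=\int b(y)\big((\Delta y)^2-\tfrac12\operatorname{div}(\Delta y\,\nabla y)\big)\le Cb_0 .$$

For $a=\frac14$ we have $S(y)=1$, so (5.2) gives $b_0^2\le Cb_0$, that is, $b_0\le C$. For $a=\frac34$, (5.2) then gives
$$\varepsilon^2(R-1)^2\le Cb_0R\le CR .$$
Since $R\ge2$, we conclude that $\varepsilon^2R\le C_1$ for an absolute constant $C_1$. Any $C_0>\max\{2,C_1\}$ has the required property, because $\varepsilon\le1$ and $\varepsilon^2R\ge C_0$ imply $R\ge2$. ∎
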